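\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[On a question of Witten]{On stable deformations of $T_X\oplus\Oo_X$ on the quintic threefold and a question of Witten}
\author{Claude}
\date{Autonomous unpublished manuscript}

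\begin{abstract}
Witten asked whether the bundle $T_X\oplus\Oo_X$ on a Calabi--Yau threefold $X$ can be deformed to a stable bundle which is non-trivial on every rational curve (Problem 77 of Yau's 1993 list). We show that the answer is negative for the general quintic threefold: every small stable deformation is trivial on some line or on some smooth conic. By a theorem of Huybrechts the conics cannot be omitted. We first reduce to deformations of the non-split extension of $T_X$ by $\Oo_X$, on whose tangent space every rational curve defines a quadric. We then prove that these quadrics have no common zero by specializing $X$ to hyperplane sections of the Fermat fourfold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Calabi--Yau threefold with tangent bundle $T_X$. The pull-back of $T_X\oplus\Oo_X$ under a non-constant map $\bfP^1\to X$ is never trivial, since it contains the tangent sheaf of $\bfP^1$. The bundle $T_X\oplus \Oo_X$ is of course not stable (by which we always mean slope stable). Witten \cite{Witten} asked whether it can be deformed to a stable bundle which remains non-trivial on every rational curve. The question appears as Problem 77 in Yau's list \cite{Yau}. In this article we answer it in the negative for the general quintic $X\subset\bfP^4$. We prove that \emph{in any family of bundles on $X$ through $T_X\oplus\Oo_X$, every stable member sufficiently close to $T_X\oplus\Oo_X$ is trivial on some line or on some smooth conic} (Theorem \ref{main} and Corollary \ref{maincor}).

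The first step replaces the direct sum by an indecomposable bundle. A generically stable one-parameter family can be modified so that its special fibre is a non-split extension of $T_X$ by $\Oo_X$. On a quintic $X=\{F=0\}$ there is only one such extension, namely the kernel of $dF:\Oo_X(1)^5\to\Oo_X(5)$, and all its deformations come from perturbing $dF$ (section \ref{Reduction}). A rational curve $C\subset X$ then defines a quadratic form $Q_C$ on the $325$-dimensional space of first order perturbations. This form vanishes on the leading term of any deformation which stays non-trivial on $C$ (section \ref{Restriction}).

We have to show that the $Q_C$ have no common zero. This takes at least $325$ curves, and the curves on a general quintic cannot be written down. We therefore let $X$ approach a hyperplane section of the Fermat quintic fourfold, which contains $1875$ explicit rigid lines. The argument rests on three facts:
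\begin{itemize}
\item when a conic breaks into two lines, its quadratic form, suitably rescaled, tends to a product of two linear forms (section \ref{Degeneration});
\item on these special quintics the resulting equations confine a common zero to a $5$-dimensional linear space (sections \ref{Fermat} and \ref{Linear});
\item a vector in this space is a linear form on $\bfP^4$, and a second specialization forces it to vanish at a spanning set of points (section \ref{Remaining}).
\end{itemize}

We now compare this with earlier work. The question comes from heterotic string theory, where an isolated rational curve on which the bundle is trivial contributes to the superpotential (see \cite{BeasleyWitten, Curio}). If $H^1(T_X)=0$, the section of $T_X\oplus\Oo_X$ survives in every small deformation, so none is stable. The interest of the question lies in threefolds such as the quintic, where stable deformations do exist; for their existence see Huybrechts \cite{Huybrechts}, Li and Yau \cite{LiYau}, and Wu and Yau \cite{WuYau}. The closest result to ours pointed towards a positive answer: Huybrechts \cite{Huybrechts} found on the general quintic a stable deformation which is non-trivial on all lines. Wu and Yau \cite[section 1]{WuYau} record the full question as open, and we know of no later progress on it. Recent work on deformations of $T_X$ itself \cite{Peternell, Wan} concerns their existence and obstructions. Our theorem is about small deformations on the general quintic; see Remark \ref{scope} for its precise scope.

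Some of our tools are borrowed. The modification in section \ref{Reduction} is Ribet's lemma \cite{Ribet}, carried out with Langton's elementary transformations \cite{Langton}. Combining that lemma with a one-dimensional extension group, so that only one non-split object has to be deformed, is a technique from the theory of residually reducible Galois representations (\cite{SkinnerWiles}, \cite[section 8]{BergerKlosin}). Detecting triviality on a rational curve by a determinant is standard (see e.g.\ \cite{BeasleyWitten}). Specialization to quintics of Fermat type was used by Albano and Katz \cite{AlbanoKatz} to study lines.

\section{Reduction to the non-split extension} \label{Reduction}

Let $V$ be a complex vector space of dimension $5$. We identify linear subvarieties of $\bfP(V)$ with subspaces of $V$. Put $S_k=\Sym^kV^*$, and for $F\in S_5$ write $X_F\subset\bfP(V)$ for its zero locus. Let $$\Omega=S_4\otimes V^*$$ be the space of $1$-forms with quartic coefficients. For $\omega\in\Omega$ and $v\in V$ we write $\omega[v]\in S_4$ for the contraction, so that $dF[v]=\partial_vF$. The algebra $\End V$ acts on the right by $(\omega g)[v]=\omega[gv]$. Set $$J_F=dF\cdot\End V=\langle\partial_vF \mid v\in V\rangle\otimes V^*.$$ If $X_F$ is smooth, then $\dim J_F=25$.

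In this section $X=X_F$ is any smooth quintic. Recall that $H^i(\Oo_X(k))=0$ for $i=1,2$ and all $k$, that $H^0(\Oo_X(4))=S_4$, and that by the Lefschetz theorem $$\Hom(T_X,\Oo_X)=0,\qquad \dim\Ext^1(T_X,\Oo_X)=1.$$

\begin{definition} For $\omega\in\Omega$ without zeros on $X$ we define the bundle $E_\omega$ by
\begin{equation}\label{defE} 0\to E_\omega\to V\otimes\Oo_X(1)\xrightarrow{\ \omega\ }\Oo_X(5)\to0.\end{equation}
\end{definition}

The Euler sequence exhibits $E_{dF}$ as an extension of $T_X$ by $\Oo_X$. Dualizing (\ref{defE}) gives
\begin{equation}\label{vanish} H^0(E_{dF}^\vee)=0,\qquad H^1(E_{dF}^\vee(1))=0.\end{equation}
By the first equality the extension is not split. So every non-split extension of $T_X$ by $\Oo_X$ is isomorphic to $E_{dF}$ as a bundle.

Let $R=\bfC[[\pi]]$ and let $K$ be its field of fractions. We also use the notation $E_\omega$ over $R$ and over $K$.

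\begin{lemma}\label{lattice} Let $\mE$ be a vector bundle on $X_R$ with special fibre $\mE_0\cong T_X\oplus\Oo_X$ and with $H^0(\mE_K^\vee)=0$. Then there is a vector bundle $\mE'\subset\mE$ with $\mE'_K=\mE_K$ and $\mE'_0\cong E_{dF}$.
\end{lemma}

\begin{proof} Put $X_n=X\times\Spec R/\pi^n$. Since $H^0(\mE^\vee)=0$, the module $\Hom(\mE,\Oo_{X_n})$ embeds in the torsion of the finitely generated $R$-module $H^1(\mE^\vee)$. A surjection $\mE\to\Oo_{X_n}$ is not killed by $\pi^{n-1}$. Hence there is a largest $n\geq1$ for which such a surjection exists. Let $\mE'$ be its kernel.

Locally we can write $\mE=\mG\oplus\Oo e$ and $\mE'=\mG\oplus\Oo\pi^ne$. So $\mE'$ is locally free. The map $\mE'_0\to\mE_0$ has image $T_X$, and multiplication by $\pi^n$ identifies its kernel with $\mE_0/T_X$. This gives an exact sequence $$0\to\Oo_X\to\mE'_0\to T_X\to0.$$ Suppose it has a retraction, and let $\mE''$ be the kernel of $\mE'\to\mE'_0\to\Oo_X$. After changing $\mG$ we have locally $\mE''=\mG\oplus\Oo\pi^{n+1}e$. Thus $\mE/\mE''$ is a line bundle on $X_{n+1}$ whose restriction to $X$ is trivial. It is itself trivial because $H^1(\Oo_X)=0$, contrary to the maximality of $n$.
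\end{proof}

\begin{prop}\label{normalform} Let $\mE$ be as in Lemma \ref{lattice} and assume also that $H^0(\mE_K)=0$. Then $\mE_K\cong E_\omega$ for some $\omega\in\Omega\otimes R$ such that $$\omega\equiv dF+\pi^m\alpha \pmod{\pi^{m+1}},\qquad m\geq1,\quad \alpha\in\Omega\setminus J_F.$$
\end{prop}

\begin{proof} By (\ref{vanish}) the inclusion $\mE'_0\to V\otimes\Oo_X(1)$ lifts to an inclusion of $\mE'$ as a subbundle of $V\otimes\Oo_{X_R}(1)$. The quotient is a line bundle deforming $\Oo_X(5)$, hence is $\Oo_{X_R}(5)$. So $\mE'\cong E_\omega$ with $\omega\equiv dF$ mod $\pi$.

Choose a complement $S'$ in $S_4$ to the span of the partial derivatives of $F$. Then $\omega=dF\cdot g+\omega'$ with $g\equiv1$ mod $\pi$ and $\omega'\in S'\otimes V^*\otimes\pi R$. Replacing $\omega$ by $\omega g^{-1}$ does not change the isomorphism class of $E_\omega$, so we may assume $g=1$. Since $E_{dF}$ has a non-zero section, $\omega'\neq0$. We take for $\alpha$ its leading coefficient.
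\end{proof}

\section{Restriction to lines and conics} \label{Restriction}

\subsection{The quadratic form of a curve}

Write $B_k$ for the space of binary forms of degree $k$ in $s,t$. Let $C\subset X_F$ be a line or a smooth conic, $d$ its degree, and $x\in V\otimes B_d$ a parametrization. For $\omega\in\Omega$ define $$\mu_\omega:V\otimes B_{d-1}\to B_{5d-1},\qquad v\otimes b\mapsto b\cdot\omega[v](x).$$ Both spaces have dimension $5d$. By (\ref{defE}) the kernel of $\mu_\omega$ is $H^0(E_\omega|_C\otimes\Oo_{\bfP^1}(-1))$. Since $E_\omega|_C$ has degree zero, we get
\begin{equation}\label{jump} E_\omega|_C \text{ is non-trivial}\iff\det\mu_\omega=0.\end{equation}

Differentiating $F(x)=0$ shows that $\mu_{dF}$ kills the independent vectors $\partial_sx$ and $\partial_tx$. Choose a basis $k_1,\dots,k_{5d}$ of $V\otimes B_{d-1}$ with $\langle k_1,k_2\rangle=\langle\partial_sx,\partial_tx\rangle$ and put
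\begin{equation}\label{defQ} Q_C(F,\alpha)=\det\big(\mu_\alpha k_1,\ \mu_\alpha k_2,\ \mu_{dF}k_3,\ \dots,\ \mu_{dF}k_{5d}\big).\end{equation}
This is the coefficient of $\epsilon^2$ in $\det\mu_{dF+\epsilon\alpha}$, so up to a non-zero factor it does not depend on the choices made. If $\alpha\in J_F$, then $\mu_\alpha$ takes values in the image of $\mu_{dF}$. Hence $Q_C(F,\alpha)$ depends only on $\alpha$ modulo $J_F$.

\begin{thm}\label{infinitesimal} There is a non-empty Zariski open set of smooth quintics $F\in S_5$ with the following property: if $\alpha\in\Omega$ and $Q_C(F,\alpha)=0$ for all lines and all smooth conics $C\subset X_F$, then $\alpha\in J_F$.
\end{thm}

The proof will be completed in section \ref{Remaining}.

\subsection{Limit forms}

All limits below are taken in the Euclidean topology. The Hilbert scheme of lines ($d=1$) or of possibly singular conics ($d=2$) in $\bfP(V)$ is smooth of dimension $5d+1$. A quintic $F$ defines a section of the bundle of rank $5d+1$ on it with fibres $H^0(\Oo_C(5))$. We call $C\subset X_F$ \emph{rigid} if it is a non-degenerate zero of this section; here $X_F$ need not be smooth. In that case, by the implicit function theorem, every quintic close to $F$ contains a unique curve close to $C$. This curve is rigid and depends continuously on the quintic.

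The singular conics form a family of dimension $10$, and each of them imposes $11$ conditions on $F$. So a general quintic contains no singular conic.

\begin{definition} We call $\alpha\in\Omega$ a \emph{limit form} at $F$ if there is a sequence $(F_n,\alpha_n)\to(F,\alpha)$ such that $X_{F_n}$ contains no singular conic and $Q_C(F_n,\alpha_n)=0$ for all lines and conics $C\subset X_{F_n}$.
\end{definition}

\begin{lemma}\label{limit}
\begin{enumerate}
\item If $\alpha$ is a limit form at $F$, then $Q_C(F,\alpha)=0$ for every rigid line and every rigid smooth conic $C\subset X_F$.
\item If Theorem \ref{infinitesimal} is false, then every smooth quintic $F$ has a limit form which does not lie in $J_F$.
\end{enumerate}
\end{lemma}

\begin{proof} Part (1) follows from the continuity of (\ref{defQ}). For (2), the set of quintics for which the property in the theorem fails is constructible by Chevalley's theorem. If the theorem is false, this set contains a non-empty Zariski open set. So it contains a sequence $F_n\to F$ of smooth quintics without singular conics. We may take the corresponding $\alpha_n$ of norm one and orthogonal to $J_{F_n}$ for a fixed hermitian product. Since $J_{F_n}\to J_F$, a subsequence converges to a unit vector orthogonal to $J_F$.
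\end{proof}

\section{Degeneration of conics} \label{Degeneration}

\subsection{Coordinates}

For independent vectors $e,p,e'$ and $\tau\in\bfC$ consider the conic $$C(e,p,e',\tau)=\{\xi e+zp+\xi'e' \mid \xi\xi'=\tau z^2\}.$$ For $\tau=0$ it is the union of the lines $\ell=\langle p,e\rangle$ and $\ell'=\langle p,e'\rangle$. At such a point the map from the parameters $(e,p,e',\tau)$ to the Hilbert scheme is a submersion. Indeed, we can move the plane freely, infinitesimal changes of basis add to $\xi\xi'$ an arbitrary quadric in the ideal $(\xi,\xi')$, and $\tau$ accounts for $z^2$.

If $G$ is a form of degree $k$, we can write uniquely
\begin{equation}\label{expand} G(\xi e+p+\xi'e')\equiv\sum_{j=0}^kG_j\xi^j+\sum_{j=1}^kG'_j\xi'^j \pmod{\xi\xi'-\tau}.\end{equation}
We also put $G'_0=G_0$ and $G_{k+1}=G'_{k+1}=0$. The $G_j$ and $G'_j$ are polynomials in the parameters, and their vanishing is the scheme-theoretic condition for $G$ to vanish on the conic. Modulo $\tau$ they are the coefficients of the polynomials $G(\sigma e+p)$ and $G(\sigma e'+p)$ in one variable $\sigma$. We write $\mP_k$ for the space of polynomials in $\sigma$ of degree at most $k$.

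\begin{lemma}\label{rigidcrit} Suppose that $\ell$ and $\ell'$ are rigid on $X_F$ but $\ell\cup\ell'$ is not. Then there are $\dot e,\dot p,\dot e'\in V$ such that, identically in $\sigma$,
$$\big(\sigma\partial_{\dot e}F+\partial_{\dot p}F+\sigma^{-1}\partial_{e'}F\big)(\sigma e+p)=0,\qquad \big(\sigma\partial_{\dot e'}F+\partial_{\dot p}F+\sigma^{-1}\partial_{e}F\big)(\sigma e'+p)=0.$$
\end{lemma}

\begin{proof} Lift a non-zero first order deformation of $\ell\cup\ell'$ inside $X_F$ to a vector $(\dot e,\dot p,\dot e',\dot\tau)$. Note that $\partial_eF(p)=\partial_{e'}F(p)=0$. Linearizing the equations $F_j=F'_j=0$ therefore gives the two identities, with the last terms multiplied by $\dot\tau$. If $\dot\tau=0$, rigidity of the lines gives $\dot e,\dot p\in\ell$ and $\dot e',\dot p\in\ell'$, and the deformation is zero. So we may scale to $\dot\tau=1$.
\end{proof}

\subsection{The map $\mu_\omega$ near a pair of lines}

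For this construction $V$ may have any dimension. Let $\tau=r^2\neq0$ and parametrize the conic by $x=s^2e+stp+\tau t^2e'$. Given $\omega$, apply (\ref{expand}) to $G=\omega[v]$ and define linear maps $V\to\mP_4$ by
$$A_\omega v=\sum_{j=0}^4G_j\sigma^j,\quad D_\omega v=\sum_{j=0}^4G_{j+1}\sigma^j,\quad A'_\omega v=\sum_{j=0}^4G'_j\sigma^j,\quad D'_\omega v=\sum_{j=0}^4G'_{j+1}\sigma^j.$$
Now put $\xi=s/t$ and $\xi'=\tau t/s$, and expand $\mu_\omega(v\otimes s+rv'\otimes t)$. For $0\leq j\leq4$ the coefficient of $s^{5+j}t^{4-j}$ is the $j$-th coefficient of $A_\omega v+rD_\omega v'$. The coefficient of $s^{4-j}t^{5+j}$ is $r\tau^j$ times the $j$-th coefficient of $rD'_\omega v+A'_\omega v'$. So up to isomorphisms of source and target which do not depend on $\omega$, the map $\mu_\omega$ is
\begin{equation}\label{block} M_\omega=\begin{bmatrix}A_\omega& rD_\omega\\ rD'_\omega& A'_\omega\end{bmatrix}:V\oplus V\to\mP_4\oplus\mP_4.\end{equation}
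Under this identification $\partial_tx$ and $r\partial_sx$ become $$k_1=(p,2re'),\qquad k_2=(2re,p).$$

\begin{prop}\label{product} Let $\ell\cup\ell'\subset X_F$ be a rigid conic and let $\alpha$ be a limit form at $F$. Then, possibly after exchanging $e$ and $e'$, the polynomials
\begin{equation}\label{five} \alpha[p](\sigma e+p),\qquad \sigma^{-1}\partial_{e'}F(\sigma e+p),\qquad \partial_vF(\sigma e+p)\quad(v\in V)\end{equation}
do not span $\mP_4$.
\end{prop}

\begin{proof} Let $(F_n,\alpha_n)$ be a sequence as in the definition. By rigidity $X_{F_n}$ contains conics $C_n=C(e_n,p_n,e'_n,\tau_n)$ with parameters tending to $(e,p,e',0)$. They are smooth, so $\tau_n=r_n^2\neq0$. We write $M,A,D,A',D'$ for the maps attached to $dF_n$ and $C_n$.

From $Mk_1=0$ we get $Ap_n=-2\tau_nDe'_n=O(\tau_n)$. The coefficients of $Dp_n$ are among those of $Ap_n$ or are zero, so also $Dp_n=O(\tau_n)$. Then $Mk_2=0$ gives $Ae_n=-\frac12Dp_n=O(\tau_n)$. In the same way $A'e'_n=O(\tau_n)$. Consequently
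$$r_n^{-1}M(0,e'_n)\to\big(\sigma^{-1}\partial_{e'}F(\sigma e+p),\,0\big),\qquad r_n^{-1}M(e_n,0)\to\big(0,\,\sigma^{-1}\partial_{e}F(\sigma e'+p)\big).$$

Let $v_1,v_2,v_3$ span a complement to $\ell$, and $v'_1,v'_2,v'_3$ a complement to $\ell'$. For large $n$ we may compute (\ref{defQ}) in the basis $k_1$, $k_2$, $(e_n,0)$, $(0,e'_n)$, $(v_i,0)$, $(0,v'_i)$. We have
$$M_{\alpha_n}k_1\to\big(\alpha[p](\sigma e+p),0\big),\qquad M(v_i,0)\to\big(\partial_{v_i}F(\sigma e+p),0\big),$$ and symmetrically for $k_2$ and $(0,v'_i)$. So $\tau_n^{-1}Q_{C_n}(F_n,\alpha_n)$ converges, up to sign, to a product of two $5\times5$ determinants. One of them must vanish. Since $\partial_vF$ is zero on $\ell$ for $v\in\ell$, the columns of the first have the same span as (\ref{five}), and similarly for the second.
\end{proof}

\section{Hyperplane sections of the Fermat fourfold} \label{Fermat}

\subsection{Setup}

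Let $W=\bfC^6$ and $\Phi=x_0^5+\dots+x_5^5$. In this section $h=\sum c_ix_i$ is a general linear form, $V=\ker h$ and $F=\Phi|_V$. In particular $X_F$ is smooth and all $c_i$ are non-zero. Let $\varepsilon_0,\dots,\varepsilon_5$ be the basis of $W$ dual to $c_0x_0,\dots,c_5x_5$, so that $h(\varepsilon_i)=1$.

Fix a partition of $\{0,\dots,5\}$ into three pairs. If $\{i,j\}$ is the $k$-th pair, put $U_k=\langle\varepsilon_i,\varepsilon_j\rangle$ and let $L_k\subset U_k$ be the affine line through $\varepsilon_i$ and $\varepsilon_j$. The form $\Phi$ has five distinct zeros on $L_k$, which we call \emph{vertices}. For any points $f_k\in L_k$ set $$P_1=f_2-f_3,\qquad P_2=f_3-f_1,\qquad P_3=f_1-f_2.$$ These three vectors are pairwise independent and span the line $$\ell=\ell(f_1,f_2,f_3)=\langle f_1,f_2,f_3\rangle\cap V.$$ Let $s_1,s_2,s_3$ be the coordinates dual to $f_1,f_2,f_3$. On $\ell$ the form $s_k$ vanishes exactly at $P_k$.

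We regard $\alpha\in\Omega$ as a linear functional on $\Sym^4V\otimes V$, written $\alpha(v_1v_2v_3v_4;v)$. The pairing is normalized so that $y^4$ takes the value $\prod y(v_i)$ on $v_1v_2v_3v_4$ for $y\in V^*$. For binary forms, a tensor in $\Sym^n\ell$ is then orthogonal to all multiples of $s_k^{n-a+1}$ of degree $n$ if and only if it is divisible by $P_k^a$.

\subsection{Rigid lines and pairs of lines}

\begin{lemma}\label{lines} If $f_1,f_2,f_3$ are vertices, then $\ell$ is a rigid line on $X_F$, and the forms $\partial_vF|_\ell$ span $\langle s_1^4,s_2^4,s_3^4\rangle$. Moreover $Q_\ell(F,\alpha)=0$ if and only if the bilinear form $$\beta_\ell(u,v)=\alpha(P_1P_2P_3u;v),\qquad u,v\in\ell,$$ is degenerate.
\end{lemma}

\begin{proof} The form $\Phi$ vanishes on $\Pi=\langle f_1,f_2,f_3\rangle$, and each $x_i|_\Pi$ is a non-zero multiple of the corresponding $s_k$. So the $\partial_w\Phi|_\ell$ for $w\in W$ span $\langle s_1^4,s_2^4,s_3^4\rangle$. They vanish for $w\in\Pi$, and $W=V+\Pi$, so the vectors $w\in V$ suffice.

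The line is rigid if and only if the spaces $s_k^4\ell^*$ span $\Sym^5\ell^*$. They do, since a non-zero element of $\Sym^5\ell$ cannot be divisible by $P_1^2P_2^2P_3^2$. Finally $\mu_{dF}$ has kernel $\ell$, and its cokernel is dual to $P_1P_2P_3\cdot\ell$. So (\ref{defQ}) is a non-zero multiple of $\det\beta_\ell$.
\end{proof}

\begin{lemma}\label{pairs} Let $f_1\neq f'_1\in L_1$, $f_2\in L_2$ and $f_3\in L_3$ be vertices. Then the conic $C=\ell(f_1,f_2,f_3)\cup\ell(f'_1,f_2,f_3)$ is rigid on $X_F$.
\end{lemma}

\begin{proof} Let $\{i,j\}$ be the first pair and put $\eta=c_ix_i+c_jx_j$. The plane of $C$ is $\Lambda=(U_1+\bfC f_2+\bfC f_3)\cap V$. It has coordinates $x_i$, $x_j$ and $z=s_2$, and on it $s_3=-z-\eta$. We have $F|_\Lambda=x_i^5+x_j^5=q_2q_3$, where $q_2$ is the equation of $C$ and $q_3$ is a binary cubic prime to it. The graded ring $N=\bfC[x_i,x_j]/(q_2,q_3)$ has dimensions $1,2,2,1$ in degrees $0,1,2,3$ and is zero in higher degrees.

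The normal bundle of $C$ in $\bfP(V)$ is $\Oo_C(2)\oplus\Oo_C(1)^2$. The derivative at $C$ of the section defined by $F$ thus has as its cokernel the degree $5$ part of $N[z]/(\partial_vF|_\Lambda : v\in V)$. Now $W=V+U_1$, and $x_i^4=x_j^4=0$ in $N$. So this ring is $N[z]/(z^4,(z+\eta)^4)$.

The degree $5$ part of $N[z]/(z^4)$ is $z^3N_2\oplus z^2N_3$, of dimension $3$. For $y\in N_1$ and $b\in\bfC$ we have in it
$$(y+bz)(z+\eta)^4=z^3(4\eta y+6b\eta^2)+z^2(6\eta^2y+4b\eta^3).$$
As $h$ is general, $\eta$ does not divide $q_2$, so $\eta:N_1\to N_2$ is injective. Also $\eta^3\neq0$ in $N$, because cubes span the binary cubics. If the displayed product is zero, then $y=-\frac32b\eta$ and $-5b\eta^3=0$, so $y=b=0$. Hence these products fill the $3$-dimensional space, and the cokernel is zero.
\end{proof}

\subsection{Linear equations for limit forms}

\begin{prop}\label{linearrel} Let $\alpha$ be a limit form at $F$. Then for every partition into pairs and all $f_k\in L_k$, vertices or not, one has
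\begin{equation}\label{rel} \alpha(P_1P_2P_3u;v)=0\qquad\text{for all } u,v\in\ell(f_1,f_2,f_3).\end{equation}
\end{prop}

\begin{proof} Fix vertices $f_2,f_3$, and hence $P_1$. Consider the function $$m(f_1)=\alpha(P_1^2P_2P_3;P_1)$$ on $L_1$. It is a polynomial of degree at most $2$.

Let $f_1\neq f_1'$ be vertices. By Lemma \ref{pairs} we can apply Proposition \ref{product} with $p=P_1$, $e=f_1-f_2$ and $e'=f'_1-f_2$. We have $s_1(\sigma e+p)=\sigma$. Since $F|_\Lambda=x_i^5+x_j^5$ has $f_1$ as a simple zero, $\partial_{e'}F(\sigma e+p)$ is a non-zero multiple of $\sigma^4$. Therefore the polynomials in (\ref{five}) other than the first span $$s_1^3\ell^*+\langle s_2^4,s_3^4\rangle,$$ which is the hyperplane orthogonal to $P_1^2P_2P_3$. So the proposition says that $m(f_1)=0$ or $m(f'_1)=0$. Thus $m$ vanishes at no fewer than four of the five vertices, and hence identically.

By symmetry, when all $f_k$ are vertices we have $\beta_\ell(P_k,P_k)=0$ for $k=1,2,3$. A binary quadratic form with three zeros vanishes, so $\beta_\ell$ is alternating. It is also degenerate, by Lemmas \ref{limit}(1) and \ref{lines}. Since $\dim\ell=2$, it is zero.

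Finally $P_k$ does not involve $f_k$. So $\alpha(P_1P_2P_3P_a;P_b)$ is a polynomial on $L_1\times L_2\times L_3$ of degree at most $4$ in each variable. It vanishes on the $5\times5\times5$ grid of vertices, and therefore everywhere.
\end{proof}

\section{A linear algebra computation} \label{Linear}

We keep the notation of section \ref{Fermat} and solve the equations (\ref{rel}).

\begin{prop}\label{kernel} If $\alpha\in\Omega$ satisfies (\ref{rel}) for all partitions and all $f_k\in L_k$, then $\alpha\in\langle x_0^4,\dots,x_5^4\rangle\otimes V^*$.
\end{prop}

\begin{proof} The vectors $z_i=\varepsilon_i-\varepsilon_0$ ($1\leq i\leq5$) form a basis of $V$. We abbreviate $\alpha(z_iz_jz_kz_l;z_n)$ to $(ijkl;n)$ and call the number of distinct indices in this symbol its \emph{size}. The functional $(c_ix_i)^4$ for $i\geq1$ is $1$ on $z_i^4$ and $0$ on the other monomials, while $(c_0x_0)^4$ is $1$ on all monomials. All elements of $\langle x_0^4,\dots,x_5^4\rangle\otimes V^*$ satisfy (\ref{rel}), so we are free to subtract them from $\alpha$.

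Take $f_3=\varepsilon_0$, $f=f_1-\varepsilon_0$ and $g=f_2-\varepsilon_0$. Then $P_1P_2P_3=-fg(f-g)$, and (\ref{rel}) becomes
\begin{equation}\label{chain}\alpha(f^3g;v)=\alpha(f^2g^2;v)=\alpha(fg^3;v),\qquad v\in\{f,g\}.\end{equation}
Here $f=az_1+bz_2$ and $g=cz_3+dz_4$ with $a+b=c+d=1$. This identity and all those derived below remain valid under any permutation of $1,\dots,5$.

\emph{Size at most three.} Taking $f=z_i$ and $g=z_j$ shows that $(iiij;j)$, $(iijj;j)$ and $(ijjj;j)$ have a common value $\kappa_{ij}$. Next take $g=z_3$ and homogenize (\ref{chain}):
\begin{equation}\label{hom}\alpha(f^3g;v)=(a+b)\,\alpha(f^2g^2;v)=(a+b)^2\alpha(fg^3;v).\end{equation}
For $v=g$ we have $\alpha(fg^3;g)=a\kappa_{13}+b\kappa_{23}$. Comparing coefficients gives
\begin{equation}\label{slotin} 2\,(1233;3)=\kappa_{13}+\kappa_{23},\qquad 3\,(1123;3)=2\kappa_{13}+\kappa_{23}.\end{equation}
For $v=f$ we have $\alpha(fg^3;f)=a^2\kappa_{31}+abY+b^2\kappa_{32}$, where $Y=(1333;2)+(2333;1)$. The coefficients of $a^2b^2$ and $a^3b$ in the outer terms of (\ref{hom}) give
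$$3\,(1123;2)+3\,(1223;1)=\kappa_{31}+2Y+\kappa_{32},\qquad (1113;2)+3\,(1123;1)=2\kappa_{31}+Y.$$
Substituting (\ref{slotin}) we find
\begin{equation}\label{slotout} Y=\kappa_{12}+\kappa_{21},\qquad (1113;2)=\kappa_{12}+\tfrac12(\kappa_{31}-\kappa_{21}).\end{equation}
Applying the second formula to the two summands of $Y$ gives $Y=\kappa_{31}+\kappa_{32}$. Hence $\kappa_{ki}+\kappa_{kj}=\kappa_{ij}+\kappa_{ji}$ for all distinct $i,j,k$.

Fix $k\neq l$. For the three remaining indices $i$, any two of the numbers $\kappa_{ki}-\kappa_{li}$ add up to zero, so all three vanish. Thus $\kappa_{ki}$ depends only on $i$. Subtracting an element of $x_0^4\otimes V^*$ we may assume that all $\kappa_{ki}$ are zero. Subtracting elements of $x_i^4\otimes V^*$ for $i\geq1$ we may also assume that all $(iiii;j)$ are zero. It remains to prove that now $\alpha=0$.

By (\ref{slotin}) and (\ref{slotout}) all symbols of size at most three vanish, except possibly those of type $(1133;2)$. But (\ref{hom}) now gives $\alpha(f^2g^2;f)=0$, and its coefficient of $a^2b$ is $(1133;2)+2\,(1233;1)$. So these vanish too.

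\emph{Size four.} Let $g=cz_3+dz_4$ again. Only symbols of size at most three occur in $\alpha(f^3g;f)$. So by (\ref{chain}) the bihomogeneous polynomials $\alpha(f^2g^2;f)$ and $\alpha(fg^3;f)$ are zero. Their coefficients of $a^2bcd$ and $abc^2d$ respectively give
$$(1134;2)=-2\,(1234;1),\qquad (1334;2)+(2334;1)=0.$$
By the first relation both terms of the second equal $-2\,(1234;3)$. Hence all symbols of size four vanish.

\emph{Size five.} Write $\gamma_n$ for the symbol of size five whose last index is $n$. Keep $f$ and $g$, take $f_3=\varepsilon_5$, and put $u=v=f-z_5$ in (\ref{rel}). This gives $$\alpha\big((f-g)(g-z_5)(f-z_5)^2;\,f-z_5\big)=0.$$ Symbols of size five arise only from terms of total degree two in $f$, two in $g$ and one in $z_5$. These terms are $$\alpha(f^2g^2;z_5)+2\alpha(fg^2z_5;f)=4abcd\,(\gamma_5+\gamma_1+\gamma_2).$$ So any three of the five numbers $\gamma_n$ add up to zero, and all of them vanish.
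\end{proof}

Choose $w_0\in W\setminus V$. On $V$ the forms $x_i^4$ span the same space as the partial derivatives of $F$ together with $\partial_{w_0}\Phi$. So Propositions \ref{linearrel} and \ref{kernel} yield the following.

\begin{cor}\label{fivedim} For general $h$, every limit form at $F=\Phi|_V$ is congruent modulo $J_F$ to $\partial_{w_0}\Phi\otimes\lambda$ for some $\lambda\in V^*$.
\end{cor}

\section{The five remaining directions} \label{Remaining}

\subsection{Free conics}

For a smooth conic $C$ on the fourfold $\{\Phi=0\}$ we have the map $\mu_{d\Phi}:W\otimes B_1\to B_9$. We call $C$ \emph{free} if this map is surjective. By counting dimensions its kernel is then exactly $\langle\partial_sx,\partial_tx\rangle$.

\begin{lemma}\label{tangent} Let $V\subset W$ be a hyperplane, $F=\Phi|_V$ and $\alpha=\partial_{w_0}\Phi\otimes\lambda$ with $w_0\notin V$. If $C=C(e,p,e',\tau)\subset X_F$ is free and $Q_C(F,\alpha)=0$, then $$\lambda(p)^2=4\tau\lambda(e)\lambda(e').$$
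\end{lemma}

\begin{proof} The last eight columns in (\ref{defQ}) are independent. So there are a non-zero $k\in\langle\partial_sx,\partial_tx\rangle$ and some $k'\in V\otimes B_1$ with $\mu_\alpha k=\mu_{dF}k'$. This says that $w_0\otimes\lambda(k)-k'$ lies in the kernel of $\mu_{d\Phi}$, which is contained in $V\otimes B_1$. Hence $\lambda(k)=0$. The binary quadratic form $\lambda(x)$ thus has dependent partial derivatives, so its discriminant is zero.
\end{proof}

\subsection{A special hyperplane}

After changing three signs and renaming the coordinates we write $$\Phi=\sum_{i=1}^3(x_i^5-y_i^5),$$ with indices taken modulo $3$. The fourfold contains the planes $$\Pi=\{y_i=x_i\ \text{for all } i\},\qquad \Pi'=\{y_i=x_{i+1}\ \text{for all } i\},$$ which meet only in the point $p=(1,1,1;1,1,1)$. Let $\zeta$ be a primitive fifth root of unity and put
\begin{equation}\label{h0} h_0=\sum_{i=1}^3(x_i-y_i)+(1-\zeta)(y_1+y_2-2y_3).\end{equation}
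Set $V_0=\ker h_0$ and $F_0=\Phi|_{V_0}$. Then $\ell=\Pi\cap V_0=\langle p,e\rangle$ and $\ell'=\Pi'\cap V_0=\langle p,e'\rangle$, where $$e=(1,-1,0;1,-1,0),\qquad e'=(0,1,-1;1,-1,0).$$
With $(g_1,g_2,g_3)=\big((1+\sigma)^4,(1-\sigma)^4,1\big)$ we have for $w\in W$
\begin{equation}\label{partials}
\begin{split} \partial_w\Phi(\sigma e+p)&=5\sum_i(x_i-y_i)(w)\,g_i,\\ \partial_w\Phi(\sigma e'+p)&=5\sum_i(x_{i+1}-y_i)(w)\,g_i.\end{split}\end{equation}
As in Lemma \ref{lines}, the six polynomials $g_i$, $\sigma g_i$ form a basis of $\mP_5$, and $\ell$ and $\ell'$ are rigid on $X_{F_0}$.

\begin{lemma}\label{hexrigid} The conic $\ell\cup\ell'$ is rigid on $X_{F_0}$.
\end{lemma}

\begin{proof} Suppose not, and let $\dot e,\dot p,\dot e'\in V_0$ be as in Lemma \ref{rigidcrit}. By (\ref{partials}) the first identity of that lemma reads
$$\sum_i\big((x_i-y_i)(\dot p)+\sigma(x_i-y_i)(\dot e)\big)g_i=\sigma^{-1}(g_1-2g_2+g_3).$$
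The right-hand side is a polynomial with rational coefficients and constant term $12$. So the numbers $(x_i-y_i)(\dot p)$ are rational and add up to $12$. The second identity shows in the same way that the $(x_{i+1}-y_i)(\dot p)$ are rational. It follows that $q=(y_1+y_2-2y_3)(\dot p)$ is rational. But $0=h_0(\dot p)=12+(1-\zeta)q$, which is impossible as $\zeta$ is irrational.
\end{proof}

\begin{lemma}\label{hexfree} Every smooth conic on $\{\Phi=0\}$ which is sufficiently close to $\ell\cup\ell'$ is free.
\end{lemma}

\begin{proof} Take a sequence $C(e_n,p_n,e'_n,\tau_n)$ of such conics with parameters tending to $(e,p,e',0)$. Let $M,A,D,A',D'$ be the maps (\ref{block}) for $d\Phi$. We must show that $M$ is surjective for large $n$.

Write $\Phi=\sum(x_i-y_i)\Psi_i$ with $\Psi_i=(x_i^5-y_i^5)/(x_i-y_i)$. By (\ref{expand}) we have $\Phi(\sigma e_n+p_n)=O(\tau_n)$, while $\Psi_i(\sigma e_n+p_n)\to5g_i$. Since the $g_i,\sigma g_i$ form a basis of $\mP_5$, we conclude that $(x_i-y_i)(\sigma e_n+p_n)=O(\tau_n)$. For $w\in\Pi$ the form $\partial_w\Phi$ lies in the ideal generated by the $x_i-y_i$, so $Aw=O(\tau_n)$. In the same way $A'w=O(\tau_n)$ for $w\in\Pi'$. Therefore
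\begin{align*} M(w,0)&\to\big(\partial_w\Phi(\sigma e+p),0\big)&&\text{for } w\in W,\\ r_n^{-1}M(0,w)&\to\big(\sigma^{-1}\partial_w\Phi(\sigma e+p),0\big)&&\text{for } w\in\Pi'.\end{align*}

Put $N=\langle g_1,g_2,g_3\rangle$ and let $N_0\subset N$ be the $2$-dimensional subspace of polynomials without constant term. By (\ref{partials}) the first limits fill $N\oplus0$ and the second fill $\sigma^{-1}N_0\oplus0$. As $N\cap\sigma N=0$, together they span $\mP_4\oplus0$. By symmetry $0\oplus\mP_4$ is also spanned by limits of vectors in the image of $M$. So $M$ has rank $10$ for large $n$.
\end{proof}

\begin{lemma}\label{orbit} There is a finite group $\Gamma$ of linear automorphisms of $W$, fixing $\Phi$ and $h_0$, such that the orbit $\Gamma p$ spans $V_0$.
\end{lemma}

\begin{proof} Put $(u_1,\dots,u_5)=(x_1,x_2,x_3,-\zeta y_1,-\zeta y_2)$. Then $$\Phi=\sum u_i^5-y_3^5,\qquad h_0=\sum u_i-(3-2\zeta)y_3.$$ Let $\Gamma$ be the symmetric group which permutes the $u_i$ and fixes $y_3$. The $u_i$ are coordinates on $V_0$, in which $p=(1,1,1,-\zeta,-\zeta)$. These entries are not all equal and have non-zero sum. So $p$ has a non-zero component in both irreducible constituents of $V_0$.
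\end{proof}

\begin{proof}[Proof of Theorem \ref{infinitesimal}] Suppose the theorem is false. Choose linear forms $h_n\to h_0$ which are general in the sense of section \ref{Fermat} and vanish at no point of $\Gamma p$. Put $V_n=\ker h_n$ and $F_n=\Phi|_{V_n}$. We identify $V_n$ with $V_0$ by projection along a fixed vector $w_0\notin V_0$, so that $F_n\to F_0$.

By Lemma \ref{limit}(2) and Corollary \ref{fivedim} there is a limit form at $F_n$ which is congruent modulo $J_{F_n}$ to $\partial_{w_0}\Phi\otimes\lambda_n$ with $\lambda_n\neq0$. After rescaling and passing to a subsequence we may assume that $\lambda_n\to\lambda\neq0$ in $V_0^*$.

By Lemma \ref{hexrigid} the quintic $X_{F_n}$ contains rigid conics $C_n=C(e_n,p_n,e'_n,\tau_n)$ with parameters tending to $(e,p,e',0)$. They are smooth for large $n$. Otherwise $C_n$ would consist of the unique lines on $X_{F_n}$ close to $\ell$ and $\ell'$. These are $\Pi\cap V_n$ and $\Pi'\cap V_n$, which do not meet because $p\notin V_n$.

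So $C_n$ is free by Lemma \ref{hexfree}. Lemmas \ref{limit}(1) and \ref{tangent} give $$\lambda_n(p_n)^2=4\tau_n\lambda_n(e_n)\lambda_n(e'_n),$$ and in the limit $\lambda(p)=0$. The same argument, with the same sequence $(h_n,\lambda_n)$, applies to the conic $\gamma(\ell\cup\ell')$ for each $\gamma\in\Gamma$. Thus $\lambda$ vanishes on $\Gamma p$. By Lemma \ref{orbit} we get $\lambda=0$, a contradiction.
\end{proof}

\section{Stable deformations of $T_X\oplus\Oo_X$} \label{Stable}

From now on $X=X_F$ is a quintic in the open set of Theorem \ref{infinitesimal}. Note that a stable bundle $E$ of rank $4$ and degree zero on $X$ satisfies
\begin{equation}\label{nosections} H^0(E)=H^0(E^\vee)=0.\end{equation}

\begin{thm}\label{main} Let $\mE$ be a vector bundle on $X_R$ with special fibre $T_X\oplus\Oo_X$. Suppose that its generic fibre $\mE_K$ satisfies (\ref{nosections}). Then there is a line or a smooth conic $C\subset X$ such that $\mE_K$ is trivial on $C_K$.
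\end{thm}

\begin{proof} Let $\omega$, $m$ and $\alpha\notin J_F$ be as in Proposition \ref{normalform}. By Theorem \ref{infinitesimal} there is a line or a smooth conic $C$ with $Q_C(F,\alpha)\neq0$. In the basis used in (\ref{defQ}) we have $$\det\mu_\omega\equiv\pi^{2m}Q_C(F,\alpha)\pmod{\pi^{2m+1}}.$$ So $\det\mu_\omega\neq0$, and we conclude by (\ref{jump}) applied over $K$.
\end{proof}

\begin{cor}\label{maincor} Let $B$ be a connected complex algebraic variety and $\mE$ a vector bundle on $X\times B$ with $\mE_{b_0}\cong T_X\oplus\Oo_X$. Then $b_0$ has a Zariski open neighbourhood $U$ such that every stable bundle $\mE_b$ with $b\in U$ is trivial on some line or on some smooth conic of $X$.
\end{cor}

\begin{proof} Let $Z$ be the set of $b$ such that $\mE_b$ satisfies (\ref{nosections}) and is non-trivial on all lines and smooth conics. By semicontinuity the first condition is open and the second is closed. If $b_0$ were in the closure of $Z$, there would be a map $\Spec R\to B$ sending the closed point to $b_0$ and the generic point into $Z$. The pull-back of $\mE$ would contradict Theorem \ref{main}.
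\end{proof}

\begin{rem} Neither half of (\ref{nosections}) can be dropped. A non-split extension of $\Oo_X$ by $T_X$ has no sections, and the bundle $E_{dF}$ has no non-zero maps to $\Oo_X$. Both are deformations of $T_X\oplus\Oo_X$, and both are non-trivial on every rational curve.

The conics cannot be dropped either, by the result of Huybrechts quoted in the introduction. The failure of lines is easy to see in our notation. For $G\in S_4$ and $\lambda\in V^*$ put $\omega=dF+\pi\,G\otimes\lambda$. On any line $\ell\subset X$, the map $\mu_\omega$ kills a non-zero vector of $\ell\cap\ker\lambda$.
\end{rem}

\begin{rem}\label{scope} Corollary \ref{maincor} says that $T_X\oplus\Oo_X$ is not a limit of stable bundles with the property Witten asked for. It does not exclude such bundles in a closed subset of the moduli space away from $T_X\oplus\Oo_X$. We also make no assertion about quintics outside the open set of Theorem \ref{infinitesimal}, or about other Calabi--Yau threefolds.
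\end{rem}

\end{document}
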